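\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NA}{\mathcal{B}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Nichols algebras in positive characteristic]
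{Finite-dimensional Nichols algebras over nilpotent groups of odd order
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic $p\ge5$, we determine all
Yetter-Drinfeld modules with finite-dimensional Nichols algebra over a finite
group of odd order which is nilpotent modulo a normal $p$-subgroup. This covers
all finite $p$-groups and all abelian groups of odd order. The modules are not
assumed to be semisimple. Their non-diagonal part is governed by a Cartan matrix
of finite type and an acyclic directed graph. In particular, unipotent Jordan
blocks of size at least three have infinite-dimensional Nichols algebras.
The main tool is the reduction of root systems of rank two by reflections.
\end{abstract}

\maketitle

\section*{Introduction}

To classify the finite-dimensional pointed Hopf algebras with a given group $G$
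of group-like elements, one first has to find the Yetter-Drinfeld modules $V$
over $G$ whose Nichols algebra $\NA(V)$ is finite-dimensional \cite{AS02}. If
$G$ is abelian and the characteristic is zero, then $V$ is of diagonal type.
Heckenberger solved this case with the Weyl groupoid \cite{H}; see \cite{AS10}
for the application to Hopf algebras. In characteristic zero, non-abelian groups
of odd order give no further braidings. This was shown in \cite{A} for nilpotent
groups and in \cite{AHV} in general.

In characteristic $p>0$ the diagonal case is also known \cite{HW,W3,W4,LYQW}.
But if $p$ divides $|G|$, then $V$ need not be semisimple, and the Weyl groupoid
only sees its composition factors. Cibils, Lauve and Witherspoon \cite{CLW}
found that for odd $p$ the unipotent Jordan block of size two has a Nichols
algebra of dimension $p^2$. They left open what happens for larger
indecomposable modules over cyclic groups. Their algebra appears in the
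classification of pointed Hopf algebras of dimension $p^3$ \cite{NW}.
Andruskiewitsch, Angiono and Heckenberger \cite{AAHp} constructed many more
examples, modelled on their work on Gelfand-Kirillov dimension in characteristic
zero \cite{AAH0}, and they settled the case of one block of size two. Examples
in characteristic two are given in \cite{ABDF,BO}. To our knowledge, the problem
has not been solved for any group of order divisible by $p$, including the
cyclic group of order $p$. One difficulty is that strings $(\ad x)^n(y)$ which
are infinite in characteristic zero may stop at $n=p$.

In this paper we solve the problem for $p\ge5$ and all groups $G$ of odd order
such that $G/O_p(G)$ is nilpotent, where $O_p(G)$ is the largest normal
$p$-subgroup. For a $p$-group the answer is the following. The support of $V$ is
commutative, and $(g-1)(h-1)V=0$ for all $g,h$ in the support. The elements $g$
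which act non-trivially on their own component $V_g$ are the vertices of a
Dynkin diagram of finite type, and they act trivially on the other components.
The remaining elements act on each other's components along an arbitrary acyclic
directed graph. The exact statements are Theorem~\ref{thm:main} and
Corollary~\ref{cor:pgroups}. Corollary~\ref{cor:blocks} answers the question
from \cite{CLW} for unipotent blocks. The acyclic part produces very large
algebras: there is a module of dimension $2r-1$ for which $\dim\NA(V)$ is finite
and at least a tower of $p$'s of height $r$, see Example~\ref{exa:tower}.

Our approach comes from the work of Heckenberger and Vendramin \cite{HV} on
pairs of simple modules over non-abelian groups. They showed that a finite
irreducible root system of rank two can be reflected to a position where the
product of the two off-diagonal Cartan entries is at most three, and they did
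all computations in that position. This idea is well suited to the difficulty
above. A string which stops only because $p=0$ gives a Cartan entry of absolute
value $p-1\ge4$, so it cannot occur in such a position. Since our modules are not
sums of simple ones, we reflect in a Lie algebra which records the braiding to
first order. Jordan blocks of size three need one more argument: in this Lie
algebra such a block reproduces itself in three times its degree.

Section~\ref{sec:prelim} fixes the notation for Nichols algebras and for the Lie
algebras just mentioned. The finite-dimensional examples are constructed in
Section~\ref{sec:examples}. Section~\ref{sec:rank2} contains the arguments with
reflections. We state the classification and its consequences in
Section~\ref{sec:main}, and prove it in Section~\ref{sec:proof}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $\K$ is an algebraically closed field of characteristic $p\ge5$.

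\subsection{Nichols algebras}

Our general references are \cite{AS02,HSbook}. Let $V=\oplus_{g\in G}V_g$ be a
finite-dimensional Yetter-Drinfeld module over a group $G$. Its support is
$\supp V=\{g\mid V_g\ne0\}$, and its braiding is $c(v\otimes w)=gw\otimes v$ for
$v\in V_g$. We write $\NA(V)=T(V)/\JJ(V)$. For $v_k\in V_{g_k}$, two components
of the comultiplication are
\begin{align}
\Delta_{1,n-1}(v_1\cdots v_n)
 &=\sum_k g_1\cdots g_{k-1}v_k\otimes v_1\cdots\widehat{v_k}\cdots v_n,
 \label{eq:left}\\
\Delta_{n-1,1}(v_1\cdots v_n)
 &=\sum_k v_1\cdots v_{k-1}\,g_k(v_{k+1}\cdots v_n)\otimes v_k.
 \label{eq:right}
\end{align}
The map $\Delta_{1,n-1}$ is injective on $\NA^n(V)$. If $c$ is the flip, then
$\NA(V)$ is a truncated polynomial algebra of dimension $p^{\dim V}$.

We also regard $\NA(V)$ as the subalgebra generated by $V$ of the quantum
shuffle algebra. The latter is spanned by words $\xi=v_1|\cdots|v_n$, and its
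comultiplication is deconcatenation. If $v\in V_g$ and $g$ fixes all $v_k$, then
the shuffle product $*$ satisfies
\begin{equation}\label{eq:ad}
(\ad v)(\xi)=v*\xi-\xi*v
=\sum_{k=0}^n v_1|\cdots|v_k|(1-g_{k+1}\cdots g_n)v|v_{k+1}|\cdots|v_n.
\end{equation}

The following facts are standard. For (1) and (3) see \cite{AS02}, for (2) see
\cite[\S3.4]{AAHp}, and for (4) see \cite[Prop.~8.6]{HSadv}.

\begin{lem}\label{lem:standard}\
\begin{enumerate}
\item If $P$ is a Yetter-Drinfeld submodule of primitive elements of a Hopf
algebra $R$ in the category of Yetter-Drinfeld modules, then
$\dim\NA(P)\le\dim R$.
\item A finite filtration of $V$ by Yetter-Drinfeld submodules induces a
filtration of $\NA(V)$, and $\gr\NA(V)=T(\gr V)/\gr\JJ(V)$ is a quotient Hopf
algebra of $T(\gr V)$ with the same Hilbert series as $\NA(V)$.
\item Let $G=\Z^I$ with basis $(\alpha_i)_{i\in I}$, and let
$V=\oplus_iV_{\alpha_i}$. Multiplying the action of $\alpha_i$ on $V_{\alpha_j}$
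by scalars $\sigma_{ij}$ with $\sigma_{ii}=\sigma_{ij}\sigma_{ji}=1$ does not
change the Hilbert series of $\NA(V)$.
\item Let $V=U\oplus W$ and $L=(\ad\NA(U))(W)$. Let $\pi$ be the projection from
$\NA(V)\#\K G$ to $\NA(U)\#\K G$. With the adjoint action and the coaction
$(\pi\otimes\id)\Delta$, the space $L$ is a Yetter-Drinfeld module over
$\NA(U)\#\K G$, and $\NA(V)\simeq\NA(L)\#\NA(U)$.
\end{enumerate}
\end{lem}

\subsection{Lie algebras of commuting nilpotent operators}

Let $I$ be a finite set and $\Lambda=\Z^I$, with basis $(\alpha_i)_{i\in I}$. A
\emph{datum} is a finite-dimensional vector space $V=\oplus_{i\in I}V_i$
together with commuting nilpotent operators $N_i$, $i\in I$, which preserve each
$V_j$. We give $V_i$ the degree $\alpha_i$, and put $N_\gamma=\sum\gamma_iN_i$
for $\gamma=\sum\gamma_i\alpha_i$. The \emph{height} of $\gamma$ is
$\sum\gamma_i$.

Let $\tor=\Hom(\Lambda,\K)$ and $\tor^*=\K\otimes\Lambda$. The abelian Lie
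algebra $\g_0=\tor\oplus\tor^*$ has a canonical symmetric form for which $\tor$
and $\tor^*$ are isotropic. It acts on $V$: an element $t\in\tor$ acts on $V_i$
by $t(\alpha_i)$, and $\gamma\in\tor^*$ acts by $N_\gamma$. For $v\in V$ and
$f\in V^*$ define $[v,f]\in\g_0$ by $([v,f],a)=f(av)$ for all $a\in\g_0$. Then
$V^*\oplus\g_0\oplus V$ is a local Lie algebra with a non-degenerate invariant
form. Let
\[\g=\g(V)=\n_-(V)\oplus\g_0\oplus\n(V)\]
be the minimal graded Lie algebra with this local part, in the sense of Kac
\cite[Ch.~I]{Kac68}. The construction works over any field, and it has the
following properties.

The algebra $\g$ is $\Lambda$-graded, $\n(V)$ is generated by $V$, and $\n_-(V)$
is generated by $V^*$. The form extends to a non-degenerate invariant symmetric
form which pairs $\g_\gamma$ with $\g_{-\gamma}$. Each $N_\gamma$ acts on $\g$
as a derivation. By invariance of the form,
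\begin{equation}\label{eq:bracket}
[[x,y],z]=(x,y)N_\gamma z+(N_\beta x,y)z
\qquad(x\in\g_\gamma,\ y\in\g_{-\gamma},\ z\in\g_\beta),
\end{equation}
and $[x,y]\in\tor$ if $(x,y)=0$. On the part of height $\ge2$ of the free Lie
algebra $\Lie(V)$, the operators $D_f=[\,\cdot\,,f]$, $f\in V^*$, are given by
the Leibniz rule. Inside $T(V)$ they are the restrictions of
\begin{equation}\label{eq:D}
v_1\cdots v_n\longmapsto
\sum_k v_1\cdots v_{k-1}\,\bigl([v_k,f]\cdot(v_{k+1}\cdots v_n)\bigr).
\end{equation}
One has $\n(V)=\Lie(V)/\rr(V)$, where $\rr(V)$ is the largest graded subspace
in heights $\ge2$ which is stable under all $D_f$. Thus an element of $\n(V)$ of
height $\ge2$ is zero if and only if it is killed by all $D_f$. We call the
datum \emph{finite} if $\dim\n(V)<\infty$, or equivalently $\dim\g<\infty$.

\begin{lem}\label{lem:heredity}
Let $V$ be a datum.
\begin{enumerate}
\item If $V'$ is a subquotient of $V$, then $\dim\n(V')\le\dim\n(V)$.
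\item Let $\gamma$ be a degree of $\n(V)$. Regard $V'=\g_\gamma$ as a datum with
one index and with operator $N_\gamma$. Then $\n(V')$ is a quotient of the
subalgebra of $\n(V)$ generated by $\g_\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
If $V'$ is a subdatum, or is as in (2), then every linear form on $V'$ is given
by pairing with an element of $\g$ of opposite degree. By \eqref{eq:bracket},
the kernel of $\Lie(V')\to\n(V)$ is stable under all $D_f$, so it lies in
$\rr(V')$. If $V'$ is a quotient of $V$, then $V'^*\subseteq V^*$, and the image
of $\rr(V)$ in $\Lie(V')$ is stable under all $D_f$ with $f\in V'^*$.
\end{proof}

\section{Modules with finite-dimensional Nichols algebras}
\label{sec:examples}

\subsection{Removing a summand}

The use of Lemma~\ref{lem:standard}(4) for non-semisimple modules is taken from
\cite{AAH0,AAHp}, where special cases of the next lemma can be found.

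\begin{lem}\label{lem:remove}
Let $U$ and $W$ be Yetter-Drinfeld modules over an abelian group $G$, with
$\dim\NA(U)<\infty$. Assume that $\supp U$ acts trivially on $W$, and that $G$
acts trivially on $U'=\sum_{g\in G}(g-1)U$. Then there are positive integers
$d_h$ such that
\[
\dim\NA(U\oplus W)=\dim\NA(U)\cdot
\dim\NA\Bigl(\bigoplus_{h\in\supp W}W_h^{\oplus d_h}\Bigr).
\]
Namely, $d_h=\dim(\ad\NA(U))(w)$ for any non-zero $w\in W_h$. If $h$ acts
trivially on $U$, then $d_h=1$.
\end{lem}

\begin{proof}
Let $S$ be the span of all words with letters in $U'$. It is a Hopf subalgebra
of the quantum shuffle algebra, and $G$ acts trivially on it. By \eqref{eq:ad},
\[L=(\ad\NA(U))(W)=\bigoplus_h L_h|W_h\]
for subspaces $L_h\subseteq S$ of dimension $d_h\le\dim\NA(U)$, and $L_h=\K$ if
$h$ acts trivially on $U$. The coaction of $L$ is given by deconcatenation, so
its left tensor factors lie in $S\#\K G$. The braiding between $U'$ and
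$U'\oplus W$ is the flip in both directions. Hence $S$ commutes with $L$, and
its elements of positive degree act on $L$ by zero. Therefore
$c(\xi\otimes\eta)=g\eta\otimes\xi$ for $\xi,\eta\in L$, where $g\in G$ is the
degree of $\xi$. If $\xi\in L_h|W_h$, then $g\in h\langle\supp U\rangle$, so $g$
acts on $L$ as $h$ does, and only on the last letter. Thus
$L\simeq\oplus_hW_h^{\oplus d_h}$ as braided vector spaces, and
Lemma~\ref{lem:standard}(4) applies.
\end{proof}

\begin{exa}\label{exa:tower}
Let $G=(\Z/p)^r$ with basis $g_1,\dots,g_r$. Let $V_{g_i}$ have basis $x_i,y_i$
for $i<r$, and let $V_{g_r}=\K x_r$. Put $g_{i+1}x_i=x_i+y_i$, and let the
generators fix the basis vectors in all other cases. Define $m_1=1$ and
$m_{i+1}=p^{m_i}$. Then
\[\dim\NA(V)=p^{\,2(m_1+\cdots+m_{r-1})+m_r}.\]
Indeed, remove the summands $U=V_{g_i}^{\oplus m_i}$ one after the other. By
\eqref{eq:ad}, $L_{g_{i+1}}$ is the subalgebra $\NA(U')$ of $S$, which has
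dimension $p^{m_i}$, and $L_{g_j}=\K$ for $j>i+1$.
\end{exa}

\subsection{Sums of Jordan blocks}

Let $C=(c_{ij})_{i,j\in J}$ be a Cartan matrix of finite type with root system
$\Phi$. Let $(g_j)_{j\in J}$ be the standard basis of $\Z^J$ or of $(\Z/p)^J$.
Let $M(C)$ be the Yetter-Drinfeld module with basis $x_i,y_i$ of degree $g_i$,
$i\in J$, and with
\[g_jx_i=x_i+c_{ij}y_i,\qquad g_jy_i=y_i.\]
Type $A_1$ is the example of \cite{CLW}. Its relation to the restricted
enveloping algebra of $\mathfrak{sl}_2$ was found in \cite{AP}.

\begin{pro}\label{pro:cartan}
One has $\dim\NA(M(C))\le p^{|\Phi|}$.
\end{pro}

\begin{proof}
Let $\mathfrak l=\mathfrak b_-\oplus\mathfrak l_+$ be the Lie algebra of the
simply connected Chevalley group of type $C$ over $\K$, with Chevalley
generators $e_i,f_i,h_i$ and $[h_i,e_j]=c_{ij}e_j$. Let $F$ be the free algebra
on the $e_i$, and let $\mathfrak a$ be the kernel of the map from $F$ to the
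restricted enveloping algebra $u(\mathfrak l_+)$. It is a $\Z^J$-graded Hopf
ideal in heights $\ge2$, of codimension at most $p^{|\Phi|/2}$. Define operators
$\partial_i$, $\delta_i$, $\delta'_i$ on $F$ by
\[
e_{j_1}\cdots e_{j_n}\longmapsto\sum_{k:\,j_k=i}\lambda_k\,
e_{j_1}\cdots\widehat{e_{j_k}}\cdots e_{j_n},
\]
where $\lambda_k$ is $1$, $\sum_{l>k}c_{ij_l}$, and $\sum_{l<k}c_{ij_l}$,
respectively. All three preserve $\mathfrak a$. For $\partial_i$ this holds
since $\mathfrak a$ is a coideal. For $\delta_i$ it holds since $-\delta_i$
describes the action of $f_i$ on
$u(\mathfrak l)\otimes_{u(\mathfrak b_-)}\K\simeq u(\mathfrak l_+)$. Finally,
$\delta_i+\delta_i'$ is a multiple of $\partial_i$ on each $\Z^J$-homogeneous
component.

For $r\in F$ of height $n$, let $r(x)\in\NA(M(C))$ be its image under
$e_i\mapsto x_i$. By \eqref{eq:left},
\[
\Delta_{1,n-1}r(x)=\sum_i\bigl(x_i\otimes(\partial_ir)(x)
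+y_i\otimes(\delta'_ir)(x)\bigr).
\]
Induction on $n$ gives $r(x)=0$ for all $r\in\mathfrak a$. Hence the subalgebra
$E$ generated by the $x_i$ has dimension at most $p^{|\Phi|/2}$.

Identify the span of the words $y_{j_1}|\cdots|y_{j_n}$ with the graded dual of
$F$, and let $O=\mathfrak a^\perp$. Then $O$ is closed under the shuffle
product, it contains all $y_i$, and $\dim O\le p^{|\Phi|/2}$. Equation
\eqref{eq:ad} says that $x_i*\xi-\xi*x_i=-\xi\circ\delta_i$, which lies in $O$
for $\xi\in O$. So $O*E$ contains $1$ and is stable under left multiplication by
all $x_i$ and $y_i$. Therefore it contains $\NA(M(C))$.
\end{proof}

\begin{rem}
Equality holds, see Remark~\ref{rem:equality}. In characteristic zero, with
$U(\mathfrak l_+)$ in place of $u(\mathfrak l_+)$, the same argument gives
polynomial growth. We point out that this disagrees with the statement in
\cite{AAH0} that two blocks with non-trivial double braiding always give
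infinite Gelfand-Kirillov dimension. That statement is not used here.
\end{rem}

\section{Root systems of rank two}
\label{sec:rank2}

We use the principle of \cite[\S3]{HV} twice: in its original form for braidings
of diagonal type, and in the following form for Lie algebras.

\begin{lem}\label{lem:sequence}
Let $\gamma_0,\gamma_1$ be linearly independent vectors in a real vector space,
let $c_1,c_2,\dots$ be positive integers, and put
$\gamma_{k+1}=c_k\gamma_k-\gamma_{k-1}$. If the set $\{\gamma_k\mid k\ge0\}$ is
finite, then $c_kc_{k+1}\le3$ for some $k$.
\end{lem}

\begin{proof}
Write $\gamma_k=x_k\gamma_1-y_k\gamma_0$, and assume that $c_kc_{k+1}\ge4$ for
all $k$. We claim that $x_{k+1}\ge c_kx_k/2>0$ for $k\ge1$. This is clear for
$k=1$. For $k>1$ it follows from
$x_{k-1}\le2x_k/c_{k-1}\le c_kx_k/2$. Since $x_ky_{k+1}-x_{k+1}y_k=1$, the
quotients $y_k/x_k$ are strictly increasing, a contradiction.
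\end{proof}

\subsection{Braidings of diagonal type}

Consider a braiding of diagonal type with matrix $(q_{ij})$ and with
finite-dimensional Nichols algebra. Assume that all $q_{ij}$ have odd order, and
put $\tilde q_{ij}=q_{ij}q_{ji}$. We recall some facts from
\cite[Ch.~15]{HSbook}. The Cartan entries are $-m_{ij}$, where $m_{ij}$ is the
least $m\ge0$ with
\[(1+q_{ii}+\cdots+q_{ii}^m)(1-q_{ii}^m\tilde q_{ij})=0.\]
The reflection at $i$ is obtained by evaluating the bicharacter $(q_{ij})$ at
the vectors $-\alpha_i$ and $\alpha_j+m_{ij}\alpha_i$. It is an involution, and
it preserves the dimension of the Nichols algebra. If
$q_{ii}^{m_{ij}}\tilde q_{ij}=1$ for all $j\ne i$, then it preserves the
\emph{diagram}, that is, the scalars $q_{jj}$ and $\tilde q_{jk}$. If this holds
for all $i$, then the braiding is of Cartan type and its Cartan matrix is of
finite type.

The next two lemmas can also be read off from the classification of the diagonal
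case. We give direct proofs.

\begin{lem}\label{lem:diag}
Assume that $\tilde q_{12}\ne1$. Then, possibly after exchanging $1$ and $2$,
\begin{equation}\label{eq:list}
q_{11}\tilde q_{12}=1,\quad\text{and $q_{22}$ has order $3$ or
$q_{22}^m\tilde q_{12}=1$ for some $m\in\{1,2,3\}$.}
\end{equation}
In particular, $q_{11}\ne1$ and $q_{22}\ne1$.
\end{lem}

\begin{proof}
We may assume that the rank is two. The Weyl groupoid is finite by \cite{AHS}.
By \cite[Prop.~4.3]{HV}, some sequence of reflections leads to a braiding with
$1\le m_{12}m_{21}\le3$. Since the orders are odd and $p\ge5$, this braiding
satisfies \eqref{eq:list} up to numbering. It remains to see that
\eqref{eq:list} is preserved by reflections. The diagram can only change under
the reflection at $2$, when $q_{22}=\omega$ has order $3$ and
$r=\tilde q_{12}\notin\langle\omega\rangle$. Then $m_{21}=2$, and
$(q_{11},\tilde q_{12},q_{22})$ becomes $(r\omega,(r\omega)^{-1},\omega)$.
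\end{proof}

\begin{lem}\label{lem:double}
Assume that $q_{11}=q_{22}=q\ne1$, $\tilde q_{12}=q^2$, and
$\tilde q_{1k}=\tilde q_{2k}$ for all $k>2$. Then $q$ has order $3$, and
$\tilde q_{1k}=1$ for all $k>2$.
\end{lem}

\begin{proof}
Since $q^2\ne1$, Lemma~\ref{lem:diag} gives $q^3=1$. Suppose that
$r=\tilde q_{13}\ne1$.

If $r\in\langle q\rangle$, then also $r\in\langle q_{33}\rangle$ by
\eqref{eq:list}. So the vertices $1,2,3$ form a braiding of Cartan type whose
Dynkin diagram is a triangle. This is not of finite type.

If $r\notin\langle q\rangle$, then $q_{33}=r^{-1}$ by \eqref{eq:list}, and
$m_{12}=1$, $m_{13}=2$. After the reflection at $1$, the triple
$(q_{22},\tilde q_{23},q_{33})$ is $(q,r^2q^2,rq)$, and $r^2q^2\ne1$. Now
Lemma~\ref{lem:diag} gives $r^2=1$ or $r^3=1$. Both contradict
$r\notin\langle q\rangle$.
\end{proof}

In particular, if the braiding is $q$ times the flip with $q\ne1$, then the
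rank is at most two.

\subsection{Chevalley systems}

Let $\s$ be a finite-dimensional $\Lambda$-graded Lie algebra with
$\tor\subseteq\s_0$, where $t\in\tor$ acts on $\s_\gamma$ by $t(\gamma)$. A
\emph{Chevalley system} in $\s$ consists of linearly independent
$\beta_i\in\Lambda$ and of elements $e_i\in\s_{\beta_i}$, $f_i\in\s_{-\beta_i}$,
$h_i\in\tor$ with $[e_i,f_j]=\delta_{ij}h_i$. Its \emph{matrix} has the entries
$a_{ij}=h_i(\beta_j)$. A matrix is \emph{admissible} if it arises in this way.
Rescaling rows and passing to principal submatrices preserve admissibility. For
$i\ne j$ let
\[m_{ij}=\min\{m\ge0\mid(m+1)(2a_{ij}+ma_{ii})=0\text{ in }\K\}.\]

The reflections below go back to Weisfeiler and Kac \cite{WK}, who classified
finite-dimensional contragredient Lie algebras. We also need matrices for which
$a_{ij}=0$ does not imply $a_{ji}=0$, so we include the proofs.

\begin{lem}\label{lem:reflection}
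Consider a Chevalley system in $\s$ and an index $i$ such that $a_{ij}=0$
implies $a_{ji}=0$. Then some graded subquotient of $\s$ containing $\tor$ has a
Chevalley system with $\beta_i'=-\beta_i$, $h_i'=-h_i$, and
\[
\beta_j'=\beta_j+m_{ij}\beta_i,\qquad
h_j'=h_j+m_{ij}a_{ji}a_{ij}^{-1}h_i\qquad(j\ne i).
\]
Here $h'_j=h_j$ if $a_{ij}=0$.
\end{lem}

\begin{proof}
Pass to the subalgebra generated by $\tor$ and all $e_j,f_j$. Its component of
degree zero is $\tor$. Divide by the largest graded ideal which meets $\tor$
trivially. Fix $j\ne i$, and put $m=m_{ij}$,
\[
e^{(n)}=(\ad e_i)^ne_j,\qquad f^{(n)}=(\ad f_i)^nf_j,\qquad
\mu_n=n\bigl(a_{ij}+\tfrac{n-1}2a_{ii}\bigr).
\]
Induction on $n\ge1$ gives
\begin{gather*}
[e^{(n)},f_i]=\mu_ne^{(n-1)},\qquad
[e^{(n)},f^{(n-1)}]=-a_{ji}\mu_2\cdots\mu_n\,e_i,\\
[e^{(n)},f^{(n)}]=\mu_2\cdots\mu_n\,(a_{ij}h_j+na_{ji}h_i).
\end{gather*}
The element $e^{(m+1)}$ commutes with all $f_k$; for $m=0$ this uses the
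assumption on $i$. So it generates an ideal which meets $\tor$ trivially, and
hence it is zero. Similarly $f^{(m+1)}=0$. Now take $e_i'=f_i$, $f_i'=e_i$,
$e_j'=e^{(m)}$ and $f_j'=(\mu_1\cdots\mu_m)^{-1}f^{(m)}$. For distinct
$j,k\ne i$, the bracket $[e'_j,f'_k]$ vanishes for degree reasons.
\end{proof}

\begin{lem}\label{lem:rank2}
Let $A$ be an admissible $2\times2$ matrix with $a_{12}a_{21}\ne0$. Then
$m_{12}m_{21}\le3$, $2a_{12}=-m_{12}a_{11}$ and $2a_{21}=-m_{21}a_{22}$. In
particular, $a_{11}a_{22}\ne0$ and $\det A\ne0$.
\end{lem}

\begin{proof}
After rescaling a row, $A$ is symmetric. Let $\{i,j\}=\{1,2\}$ and $m=m_{ij}$.
The reflection at $i$ gives the symmetric matrix with entries
\[
a'_{ii}=a_{ii},\qquad a'_{12}=-a_{12}-ma_{ii},\qquad
a'_{jj}=a_{jj}+m(2a_{12}+ma_{ii}).
\]
If $2a_{12}\in\F_pa_{ii}$, then $2a_{12}+ma_{ii}=0$ and $A'=A$. Otherwise
$m=p-1$ and $2a_{12}'\notin\F_pa_{ii}$. In both cases $a_{12}'\ne0$ and
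$m'_{ij}=m_{ij}$. Since $p-1\ge4$, the inequality $m_{12}m_{21}\ge4$ is
preserved by reflections.

Put $\gamma_0=-\beta_2$, $\gamma_1=\beta_1$, and reflect alternately at $1$ and
$2$. After $k$ steps the degrees of the system are $-\gamma_k$ and
$\gamma_{k+1}=c_k\gamma_k-\gamma_{k-1}$, and its two numbers $m_{ij}$ are $c_k$
and $c_{k+1}$. All $\gamma_k$ are degrees of $\s$. By Lemma~\ref{lem:sequence}
and the first paragraph, $m_{12}m_{21}\le3$. The equations follow since
$m_{ij}<p-1$, and they give $4\det A=(4-m_{12}m_{21})a_{11}a_{22}\ne0$.
\end{proof}

\begin{pro}\label{pro:admissible}
Let $A$ be admissible, and let $J=\{i\mid a_{ii}\ne0\}$.
\begin{enumerate}
\item If $i\in J$ and $a_{ji}\ne0$, then $j\in J$ and $a_{ij}\ne0$.
\item There is a Cartan matrix $C=(c_{ij})_{i,j\in J}$ of finite type with
$2a_{ij}=c_{ij}a_{ii}$ for all $i,j\in J$.
\item The directed graph on the complement of $J$, with an arrow $i\to j$
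whenever $a_{ij}\ne0$, has no cycles.
\end{enumerate}
\end{pro}

\begin{proof}
We use the identity $[[e_i,e_j],[f_i,f_j]]=a_{ij}h_j+a_{ji}h_i$ for $i\ne j$.

(1) Suppose that $a_{ij}=0$. Then the pairs $(e_i,f_i)$ and
$([e_i,e_j],a_{ji}^{-1}[f_i,f_j])$ form a Chevalley system. All four entries of
its matrix equal $a_{ii}$, which contradicts Lemma~\ref{lem:rank2}. Hence
$a_{ij}\ne0$, and then $j\in J$ by the same lemma.

(2) Restrict to $J$ and rescale, so that $a_{ii}=2$. By (1) and
Lemma~\ref{lem:rank2}, $A$ is the reduction of the generalized Cartan matrix
$C$ with $c_{ij}=-m_{ij}$ for $i\ne j$. The reflection at $i$ replaces $\beta_j$
by $\beta_j-c_{ij}\beta_i$ and $h_j$ by $h_j-c_{ji}h_i$, so it preserves $A$.
Hence every real root of $C$, written in the basis $(\beta_j)$, is a degree of
$\s$. There are only finitely many, so $C$ is of finite type
\cite[Prop.~4.9]{Kacbook}.

(3) Among all admissible matrices choose a cycle $1\to2\to\cdots\to n\to1$
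outside $J$ of minimal length. By Lemma~\ref{lem:rank2}, $n\ge3$. By minimality,
there are no other arrows between $1,\dots,n$. Replace $(e_1,f_1)$ and
$(e_2,f_2)$ by the single pair $([e_1,e_2],[f_1,f_2])$. It has degree
$\beta_1+\beta_2$ and bracket $a_{12}h_2$. Together with the pairs $3,\dots,n$
it forms a Chevalley system whose matrix has zero diagonal and a cycle of length
$n-1$, a contradiction.
\end{proof}

\section{Nichols algebras over groups of odd order}
\label{sec:main}

Let $V$ be a finite-dimensional Yetter-Drinfeld module whose support generates
an abelian group $\Gamma$. Decomposing each $V_g$ into generalized eigenspaces
of $\Gamma$, we obtain
\[V=\bigoplus_{i\in I}V_i,\qquad 0\ne V_i\subseteq V_{g_i}.\]
There are unique scalars $q_{ij}$ and commuting nilpotent operators $n_i$ on $V$
such that $g_i$ acts on $V_j$ as $q_{ij}(1+n_i)$. Put
\[
I_1=\{i\in I\mid q_{ii}=1\},\qquad I_2=I\setminus I_1,\qquad
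J=\{i\in I_1\mid n_iV_i\ne0\}.
\]
We call $i\in I_2$ \emph{exceptional} if $q_{ii}$ has order $3$ and
$q_{ij}q_{ji}=1$ for all $j\ne i$. Cartan matrices may be decomposable or empty.

\begin{thm}\label{thm:main}
Let $\K$ be algebraically closed of characteristic $p\ge5$. Let $G$ be a finite
group of odd order such that $G/O_p(G)$ is nilpotent, and let $V$ be a
finite-dimensional Yetter-Drinfeld module over $G$. Then $\dim\NA(V)<\infty$ if
and only if $\supp V$ is commutative and the following conditions hold.
\begin{enumerate}
\item $q_{ij}q_{ji}=1$ for all $i\in I_1$, $j\in I$.
\item $n_in_j=0$ for all $i,j\in I_1$, and $n_iV_j=0$ for all $i\in I$,
$j\in I_2$.
\item For all $i\in J$ one has $\dim n_iV_i=1$, and $n_iV_j=0$ if $j\notin J$.
There is a Cartan matrix $(c_{ij})_{i,j\in J}$ of finite type such that
$2n_j=c_{ij}n_i$ on $V_i$ for all $i,j\in J$.
\item There is a total order on $I_1\setminus J$ such that $n_iV_j=0$ whenever
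$i\le j$.
\item Each $i\in I_2$ satisfies one of the following:
\begin{enumerate}
\item $\dim V_i=1$ and $n_i=0$;
\item $i$ is exceptional, $\dim V_i=2$ and $n_i=0$;
\item $i$ is exceptional, $\dim V_i=1$, and $2n_i=-n_j$ for some $j\in J$ such
that $n_j$ has rank one.
\end{enumerate}
\item The braiding of diagonal type with matrix $(q_{ij})_{i,j\in I_2}$ has a
finite-dimensional Nichols algebra.
\end{enumerate}
\end{thm}

Condition (6) is decided by the known classification of the diagonal case
\cite{HW,W3,W4,LYQW}. The smallest instance of (5c) is the example
$\mathfrak L(\omega,1)$ of \cite{AAHp}. We record three consequences before
giving the proof. Over a $p$-group all $q_{ij}$ equal $1$, and the theorem takes
the following form.

\begin{cor}\label{cor:pgroups}
Let $V$ be a finite-dimensional Yetter-Drinfeld module over a finite $p$-group.
Let $X=\supp V$ and $J=\{g\in X\mid(g-1)V_g\ne0\}$. Then $\dim\NA(V)<\infty$ if
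and only if the following hold.
\begin{enumerate}
\item $gh=hg$ and $(g-1)(h-1)V=0$ for all $g,h\in X$.
\item There is a Cartan matrix $(c_{gh})_{g,h\in J}$ of finite type such that,
on $V_g$, the operator $g-1$ has rank one and $2(h-1)=c_{gh}(g-1)$, for all
$g,h\in J$.
\item $J$ acts trivially on $V_h$ for all $h\in X\setminus J$.
\item $X\setminus J$ has a total order such that $g$ acts trivially on $V_h$
whenever $g\le h$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:blocks}
Let $g$ be a unipotent automorphism of a finite-dimensional vector space $V$,
and let $c(v\otimes w)=gw\otimes v$. Then $\dim\NA(V)<\infty$ if and only if
$g-1$ has rank at most one. In particular, the Nichols algebra of a unipotent
Jordan block of size at least three is infinite-dimensional.
\end{cor}

\begin{proof}
Apply Corollary~\ref{cor:pgroups} to the group $\langle g\rangle$, with $V=V_g$.
\end{proof}

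\begin{cor}
Let $G=\langle g\rangle$ have order $p$ and neutral element $e$, and let $V$ be
a finite-dimensional Yetter-Drinfeld module over $G$. Then $\dim\NA(V)<\infty$
if and only if $V=V_e$, or $\dim(g-1)V\le1$, or $(g-1)^2V=0$ and
$(g-1)V\subseteq V_e$.
\end{cor}

\begin{proof}
Assume that $V\ne V_e$. Then Corollary~\ref{cor:pgroups}(1) means that
$(g-1)^2V=0$, and in this case $g^a-1=a(g-1)$ on $V$. If $J=\emptyset$, then
$(g-1)V\subseteq V_e$, and the other conditions hold for any order in which $e$
comes first. Two distinct elements $h,h'\in J$ would give
$c_{hh'}c_{h'h}\equiv4\pmod p$, which is impossible in finite type. If $|J|=1$,
then the conditions say that $g-1$ has rank one.
\end{proof}

\begin{rem}
The assumption on $G/O_p(G)$ is only used to show that $\supp V$ is commutative.
We do not treat groups of even order or the characteristics $2$ and $3$. Further
examples for even order and for $p=2$ are known, see \cite{AAHp,ABDF,CLW}.
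\end{rem}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We first exclude non-commuting supports. Then we compare $\NA(V)$ with a Lie
algebra and derive the conditions on $I_1$ and on $I_2$. The converse is proved
in \S\ref{ss:end}. In the whole section, $G$ and $V$ are as in the theorem.

\subsection{Non-commuting supports}

The first half of the next proof is parallel to \cite{A}. The second half uses a
filtration from \cite{HMV,AHV}.

\begin{pro}\label{pro:commutative}
If $\dim\NA(V)<\infty$, then $\supp V$ is commutative.
\end{pro}

\begin{proof}
Suppose that $g,h\in\supp V$ do not commute, and let $H=\langle g,h\rangle$.
Inside $V$ choose simple Yetter-Drinfeld modules $W$ and $W'$ over $H$ with
supports $g^H$ and $h^H$.

Assume that $g^H\ne h^H$. Then $\NA(W\oplus W')$ is finite-dimensional, so the
pair $(W,W')$ admits all reflections and has a finite Weyl groupoid \cite{AHS}.
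Moreover $c_{W',W}c_{W,W'}\ne\id$, since $gh\ne hg$. By \cite[Thm.~4.5]{HV}, $H$
is a quotient of one of the groups $\Gamma_2,\Gamma_3,\Gamma_4,T$ of
\cite[\S2]{HV}. The commutator subgroup of $T$ has order $8$. The group
$\Gamma_n$ is generated by two elements, one of which has a central square.
Hence all quotients of odd order of these groups are abelian, a contradiction.

So $g^H=h^H$. Then $H/[H,H]$ is cyclic, and therefore every nilpotent quotient
of $H$ is cyclic. By the assumption on $G$, the group $H$ has a normal Sylow
$p$-subgroup $P$ with nilpotent quotient. Thus $H/P$ is generated by the image
$\bar g$ of $g$. Filter $\NA(W)\#\K H$ by the powers of the kernel of its
projection to $\K(H/P)$. The associated graded Hopf algebra has the form
$R\#\K(H/P)$, where $R$ is finite-dimensional, graded and connected. Its
component of degree one is
\[R^1=\bigl(\K\otimes_{\F_p}P/[P,P]P^p\bigr)\oplus W_P,\]
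where $W_P\ne0$ is the space of coinvariants. The two summands have degrees $1$
and $\bar g$ in $H/P$. Choose an eigenvector of $\bar g$ in each of them, and let
$\lambda$ be the eigenvalue of the first. They span a braiding of diagonal type
with $q_{11}=1$ and $\tilde q_{12}=\lambda$. Lemmas~\ref{lem:standard}(1) and
\ref{lem:diag} give $\lambda=1$. So the $p'$-part of $g$ acts trivially on the
Frattini quotient of $P$, and hence on $P$ by Burnside's theorem. Then $H$ is
nilpotent and therefore cyclic, a contradiction.
\end{proof}

From now on $\supp V$ is commutative. We regard $V$ as a Yetter-Drinfeld module
over $\Lambda=\Z^I$, where $V_i$ has degree $\alpha_i$ and $\alpha_i$ acts as
$g_i$. By Lemma~\ref{lem:standard}(3) we may replace both $q_{ij}$ and $q_{ji}$
by the square root of odd order of $q_{ij}q_{ji}$. This does not affect
conditions (1)--(6). Afterwards,
\begin{equation}\label{eq:normal}
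q_{ij}q_{ji}=1\quad\text{implies}\quad q_{ij}=q_{ji}=1.
\end{equation}

\begin{lem}\label{lem:first}
Assume that $\dim\NA(V)<\infty$. Then conditions {\rm(1)} and {\rm(6)} hold. If
$i\in I_2$ and $\dim V_i>1$, then $i$ is exceptional and $\dim V_i=2$.
\end{lem}

\begin{proof}
Filter $V$ by a composition series. Then $\gr V$ is of diagonal type, and
$\dim\NA(\gr V)<\infty$ by Lemma~\ref{lem:standard}(1),(2). Now apply
Lemmas~\ref{lem:diag} and \ref{lem:double}.
\end{proof}

\subsection{The components with $q_{ii}=1$}

In this subsection we assume that $\dim\NA(V)<\infty$. Let
$U=\oplus_{i\in I_1}V_i$. By Lemma~\ref{lem:first} and \eqref{eq:normal},
$\alpha_i$ acts on $U$ as $1+n_i$. Filter $U$ by $U^0=U$ and
$U^{k+1}=\sum_{i\in I_1}n_iU^k$. We call the resulting degree on $\gr U$ the
\emph{weight}. The operators $n_i$, $i\in I_1$, induce operators $N_i$ of weight
one, which turn $\gr U$ into a datum. For $\gamma\in\Z^{I_1}$, the action of
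$\gamma$ minus the identity induces $N_\gamma$.

\begin{pro}\label{pro:linear}
One has $p^{\dim\n(\gr U)}\le\dim\NA(U)$. In particular, the datum $\gr U$ is
finite.
\end{pro}

\begin{proof}
Let $\rr=\Lie(\gr U)\cap\gr\JJ(U)$. The braiding of $\gr\NA(U)$ is the flip, so
$\Lie(\gr U)/\rr$ consists of primitive elements of $\gr\NA(U)$. By
Lemma~\ref{lem:standard}(1),(2), it suffices to show that
$\rr\subseteq\rr(\gr U)$, that is, that $\rr$ is stable under all $D_f$.

Let $\tau$ be the flip. The map $\Theta=\Delta_{1,n-1}-\tau\Delta_{n-1,1}$ sends
the part of $\JJ(U)$ of height $n$ to $U\otimes\JJ(U)$. By \eqref{eq:left} and
\eqref{eq:right}, it raises the filtration by one. For $v_k\in\gr U$ of degree
$\beta_k$, the induced map $\Theta_0$ sends $v_1\cdots v_n$ to
\[
\sum_k\Bigl(N_{\beta_1+\cdots+\beta_{k-1}}v_k\otimes
v_1\cdots\widehat{v_k}\cdots v_n
-v_k\otimes v_1\cdots v_{k-1}N_{\beta_k}(v_{k+1}\cdots v_n)\Bigr),
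\]
and it maps $\gr\JJ(U)$ to $\gr U\otimes\gr\JJ(U)$.

Let $r$ be a Lie element of degree $\gamma$ and height $n\ge2$. It is killed by
the map $v_1\cdots v_n\mapsto\sum_kv_k\otimes v_1\cdots\widehat{v_k}\cdots v_n$,
and hence also by
\[
v_1\cdots v_n\longmapsto
\sum_kN_{\gamma-\beta_k}v_k\otimes v_1\cdots\widehat{v_k}\cdots v_n.
\]
So in $\Theta_0(r)$ we may replace $N_{\beta_1+\cdots+\beta_{k-1}}$ by
$-N_{\beta_{k+1}+\cdots+\beta_n}$. Comparing with \eqref{eq:bracket} and
\eqref{eq:D}, we get $(f\otimes\id)\Theta_0(r)=-D_fr$. Hence
$D_f\rr\subseteq\rr$.
\end{proof}

\begin{lem}\label{lem:rankone}
Let $W=\oplus_iW_i$ be a finite datum. Then $\dim N_iW_i\le1$ for all $i$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:heredity}(1) we may assume that there is only one index. Write
$N$ for the operator.

Suppose that there is such a finite datum with $N^2\ne0$, and choose one with
$\dim\n(W)$ minimal. Passing to a subdatum, we may assume that $W$ has a basis
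$v_0,v_1,v_2$ with $Nv_0=v_1$, $Nv_1=v_2$, $Nv_2=0$. Let $f_0,f_1,f_2$ be the
dual basis, and write $D_b=D_{f_b}$. By \eqref{eq:bracket}, $[v_a,f_b]$ acts on
the elements of height $n$ as $\delta_{ab}N+n\delta_{a+1,b}$. It follows that
$D_b[v_1,v_2]=0$ for all $b$, so $[v_1,v_2]=0$. With the Jacobi identity we get
\[
N^2[v_0,[v_0,v_1]]=[v_2,[v_0,v_1]]+2[v_1,[v_0,v_2]]=3[v_1,[v_0,v_2]].
\]
This element is non-zero, because
\[D_2[v_0,v_2]=-v_1,\qquad D_2[v_1,[v_0,v_2]]=2[v_0,v_2].\]
So the component $W'$ of height three, with the operator $3N$, is again a datum
whose operator has non-zero square. By Lemma~\ref{lem:heredity}(2),
$\dim\n(W')<\dim\n(W)$, a contradiction.

Thus $N^2=0$. If $N$ has rank at least two, then $W$ contains a subdatum
$W_1\oplus W_2$, where $W_a$ has a basis $x_a,Nx_a$. Regard it as a datum with
two indices and $N_1=N_2=N$. This changes neither the operators $D_f$ nor the
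Lie algebra $\n$. The $x_a$ and the linear forms dual to the $Nx_a$ form a
Chevalley system whose matrix has all entries equal to $1$. This contradicts
Lemma~\ref{lem:rank2}.
\end{proof}

\begin{lem}\label{lem:squarezero}
One has $n_an_bU=0$ for all $a,b\in I_1$.
\end{lem}

\begin{proof}
It suffices to show that all $N_aN_b$ vanish on $\gr U$. Otherwise there is a
vector $u\in\gr V_j$, homogeneous for the weight, which is killed by all
products of three operators $N_a$ but not by all products of two. If
$N_jN_bu\ne0$ for some $b$, then $N_ju$ and $N_jN_bu$ are linearly independent,
contrary to Lemma~\ref{lem:rankone}. So $\K N_ju$ is a subdatum. Let $W$ be the
quotient by $\K N_ju$ of the subdatum generated by $u$. Then $N_jW=0$. For
weight reasons, $N_aN_bu\ne0$ in $W$ for some $a,b$, and necessarily $a,b\ne j$.

For each $b\ne j$ choose a non-zero $x_b\in\gr V_b$ killed by all $N_a$. The
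datum $W\oplus\bigoplus_b\K x_b$ is finite by Lemma~\ref{lem:heredity}(1). Let
$\g$ be its Lie algebra. By \eqref{eq:bracket}, $[W,W^*]$ acts trivially on $W$,
so $[W,W]=0$. For $v\in W$ and $f\in W^*$ we have
\[[[v,f],x_b]=f(N_bv)x_b,\qquad D_{x_b^*}[v,x_b]=-N_bv.\]
Hence $[v,x_b]=0$ if and only if $N_bv=0$.

Assume first that $N_b^2u\ne0$ for some $b$, and put $u_1=N_bu$. Then
\[N_b^2[u,[u,x_b]]=2[u_1,[u_1,x_b]].\]
Choose $f\in W^*$ with $f(N_b^2u)=1$. Then $D_f^2[u_1,[u_1,x_b]]=2x_b\ne0$. For
$\gamma=2\alpha_j+\alpha_b$ we have $N_\gamma=N_b$ on $\g$, so $N_\gamma^2\ne0$
on $\g_\gamma$. This contradicts Lemmas~\ref{lem:heredity}(2) and
\ref{lem:rankone}.

Assume now that $N_a^2u=N_b^2u=0$ and $N_aN_bu\ne0$. Put $e_1=[u,x_a]$ and
$e_2=[u,x_b]$. Then $N_ae_1=N_be_2=0$, while $N_be_1$ and $N_ae_2$ are non-zero.
Choose $f_1,f_2$ of the opposite degrees with
\[(e_1,f_1)=(e_2,f_2)=0,\qquad(N_be_1,f_1)=(N_ae_2,f_2)=1.\]
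Since $\pm(\alpha_a-\alpha_b)$ are not degrees of $\g$, this is a Chevalley
system. Its matrix is $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
which contradicts Lemma~\ref{lem:rank2}.
\end{proof}

\begin{pro}\label{pro:unipotent}
Conditions {\rm(3)} and {\rm(4)} hold with all indices restricted to $I_1$.
\end{pro}

\begin{proof}
Choose a complement $Y_i$ of $U^1\cap V_i$ in each $V_i$, $i\in I_1$. By
Lemma~\ref{lem:squarezero}, this identifies $\gr U$ with $U$ and $N_i$ with
$n_i$. Any vectors $x_i\in Y_i$ and $\varphi_i\in(V_i/Y_i)^*$ form a Chevalley
system in $\g(\gr U)$, with matrix $a_{ij}=\varphi_i(n_jx_i)$. For a dense open
set of choices, $a_{ij}\ne0$ if and only if $n_jV_i\ne0$.

Proposition~\ref{pro:admissible}(1) shows that $n_iV_j=0$ for $i\in J$ and
$j\in I_1\setminus J$, and Proposition~\ref{pro:admissible}(3) gives (4). By
Proposition~\ref{pro:admissible}(2), the rational functions $2a_{ij}/a_{ii}$,
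$i,j\in J$, take only finitely many values on this open set. So they are
constant, and $2n_j=c_{ij}n_i$ on $V_i$ for a Cartan matrix of finite type.
Finally, $\dim n_iV_i=1$ for $i\in J$ by Lemma~\ref{lem:rankone}.
\end{proof}

\begin{rem}\label{rem:equality}
Let $U=M(C)$, and let $\gamma$ be a positive root. The proof of
Proposition~\ref{pro:admissible}(2) gives $e\in\g_\gamma$ and $f\in\g_{-\gamma}$
with $0\ne[e,f]\in\tor$. By invariance of the form, $N_\beta e\ne0$ for some
$\beta$, so $\dim\g_\gamma\ge2$. Now Propositions~\ref{pro:cartan} and
\ref{pro:linear} give $\dim\NA(M(C))=p^{|\Phi|}$.
\end{rem}

\subsection{The components with $q_{ii}\ne1$}

We still assume that $\dim\NA(V)<\infty$. The case $j=i$ of the next lemma is
contained in \cite[\S3.4]{AAHp}. Our proof of it uses that the full twist fixes
primitive elements, an observation which we take from \cite{Fang}.

\begin{lem}\label{lem:scalar}
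One has $n_jV_i=0$ for all $i\in I_2$ and $j\in I$.
\end{lem}

\begin{proof}
Suppose that $n_jV_i\ne0$. By Lemma~\ref{lem:first}, $i$ is exceptional and
$V_i$ has a basis $x$, $y=n_jx$. Put $\omega=q_{ii}$. The line $\K y$ is a
submodule, and we filter by the number of factors $y$. In each of the two cases
below we find a non-zero primitive element $z$ of the associated graded algebra
whose double braiding with $x$ and with $y$ is $\omega^2$. This contradicts
Lemmas~\ref{lem:standard}(1) and \ref{lem:double}.

Let $j\ne i$, and let $\K w\subseteq V_j$ be a one-dimensional submodule. In
$\NA(V_i\oplus\K w)$ we have $xw-wx=-y|w$ and $yw=wy=y|w+w|y$, by
\eqref{eq:normal}. So the class $z$ of $xw-wx$ in filtration degree zero is
non-zero. It is primitive, since the graded braiding between $x$ and $w$ is the
flip.

Let $j=i$, and write $g$ for the action of $\alpha_i$. The braiding of $\gr V_i$
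is $\omega$ times the flip. Hence $x^3$ and $z=x^3y-yx^3$ are primitive in
$T(\gr V_i)$. We have to show that $z$ is not the leading term of an element of
$\JJ=\JJ(V_i)$. Let $N$ be the derivation with $Nx=y$ and $Ny=0$. On
$V_i^{\otimes n}$, the operator $g$ equals $\omega^n(1+N)$ up to terms which
raise the filtration by at least two. The antipode is
\[v_1\cdots v_n\longmapsto(-1)^n(g^{n-1}v_n)\cdots(gv_2)v_1,\]
so its square is $g^{n-1}$. An element $r\in\JJ$ of height $n$ is primitive
modulo the Hopf ideal generated by the elements of $\JJ$ of smaller height.
Therefore $(g^{n-1}-1)r$ lies in that ideal.

There are no relations of height two, since $1+c$ is invertible. The leading
term of a relation of height three is therefore primitive and killed by $N$.
By \eqref{eq:left}, a primitive element of height three of $T(\gr V_i)$ is a
symmetric tensor, and the symmetric tensors killed by $N$ are the multiples of
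$y^3$. So all relations of height three are multiples of $y^3$. If $r\in\JJ$ had
leading term $z$, then $(g^3-1)r$ would have leading term $3Nz\ne0$. This term
has only two factors $y$, so $(g^3-1)r$ would not lie in the ideal generated by
$y^3$.
\end{proof}

For the next lemma we need a computation which uses only condition (1),
\eqref{eq:normal} and the conclusion of Lemma~\ref{lem:scalar}. Let $i\in I_2$
and $0\ne w\in V_i$. By \eqref{eq:ad}, $(\ad v)(w)=-n_iv|w$ for $v\in U$. Assume
that $n_iU=\K y$ is one-dimensional. Then $y\in V_j$ for some $j\in I_1$, and
$y$ is killed by all $n_k$. Again by \eqref{eq:ad},
\[(\ad v)(y|w)=-(n_j+n_i)v|y|w-y|n_iv|w=-(n_j+2n_i)v|y|w.\]
Consequently,
\begin{equation}\label{eq:two}
\dim(\ad\NA(U))(w)=2\quad\Longleftrightarrow\quad 2n_i=-n_j.
\end{equation}

\begin{lem}\label{lem:ghost}
Let $i\in I_2$. Then $n_i=0$, or $2n_i=-n_j$ for some $j\in J$ such that $n_j$
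has rank one.
\end{lem}

\begin{proof}
Let $0\ne w\in V_i$ and $L=(\ad\NA(U))(w)$. Filter $U$ by a composition series
over $\Lambda$, and let $R=\gr\NA(U\oplus\K w)$. Let $R_k$ be its part of degree
$k$ in $w$. By Lemma~\ref{lem:standard}(4), $\dim R_1=\dim L\cdot\dim R_0$. Let
$L'\subseteq R_1$ be the span of all iterated commutators
$[u_1,[\dots,[u_n,w]\dots]]$ with $n\ge0$ and $u_k\in\gr U$. Then $R_1=L'R_0$,
so $\dim L'\ge\dim L$. The braiding between $\gr U$ and $R$ is the flip in both
directions. Hence $L'$ consists of primitive elements, and its braiding is
$q_{ii}$ times the flip. Lemmas~\ref{lem:standard}(1) and \ref{lem:double} give
$\dim L\le\dim L'\le2$.

Assume that $n_i\ne0$. By Lemma~\ref{lem:scalar}, $n_iV=n_iU$, and this space is
one-dimensional since $\dim L\le2$. It lies in some $V_j$, and $2n_i=-n_j$ by
\eqref{eq:two}. Then $n_j$ has rank one and $n_jV_j\ne0$.
\end{proof}

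\subsection{The proof of Theorem~\ref{thm:main}}
\label{ss:end}

If $\dim\NA(V)<\infty$, then $\supp V$ is commutative by
Proposition~\ref{pro:commutative}. Conditions (1)--(4) hold by
Lemmas~\ref{lem:first}, \ref{lem:squarezero}, \ref{lem:scalar} and
Proposition~\ref{pro:unipotent}. The conclusion of Lemma~\ref{lem:ghost} holds
in this case, and it also follows from (5). So for both implications we may
assume that $\supp V$ is commutative, and that (1)--(4) and the conclusion of
Lemma~\ref{lem:ghost} hold. In particular, $n_in_j=0$ for all $i,j\in I$. We
have to show that $\dim\NA(V)<\infty$ is then equivalent to (5) and (6).

Let $V_J=\oplus_{i\in J}V_i$. By (3), as a Yetter-Drinfeld module over $\Z^J$ it
is the direct sum of $M(C)$ and a module with trivial action. Hence
$\dim\NA(V_J)<\infty$ by Proposition~\ref{pro:cartan} and
Lemma~\ref{lem:remove}.

By (1) and (3), the support of $V_J$ acts trivially on the other components. So
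Lemma~\ref{lem:remove} removes $V_J$, and replaces each remaining $V_i$ by a sum
of $d_i$ copies of itself. Let $i\in I_2$. Then $d_i=1$ if $n_i=0$, and
otherwise $d_i=2$ by the computation leading to \eqref{eq:two}. In both cases
$n_i$ vanishes on all remaining components.

Next remove the components indexed by $I_1\setminus J$, in increasing order. At
the step $i$, the element $\alpha_i$ acts trivially on everything that remains,
including the copies of $V_i$, by (1), (2) and (4). So the Nichols algebra of
these copies is a truncated polynomial algebra, and Lemma~\ref{lem:remove}
applies. These steps do not change the multiplicities for $I_2$. We conclude that
\[
\dim\NA(V)<\infty\quad\Longleftrightarrow\quad\dim\NA(V^\flat)<\infty,
\qquad\text{where }V^\flat=\bigoplus_{i\in I_2}V_i^{\oplus d_i}.
\]

The braiding of $V^\flat$ is of diagonal type, and the vertex $i$ occurs
$d_i\dim V_i$ times. If $\dim\NA(V^\flat)<\infty$, then (6) holds. By
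Lemma~\ref{lem:double}, a vertex which occurs more than once is exceptional and
occurs exactly twice, and this is (5). Conversely, assume (5) and (6). Each
doubled vertex forms a connected component of Cartan type $A_2$ at a primitive
third root of unity, whose Nichols algebra has dimension $27$. The Nichols
algebra of $V^\flat$ is the tensor product of those of its connected components,
so it is finite-dimensional. \qed

\end{document}
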